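# A short proof of the locality Birkhoff factorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clavier, Guo, Paycha and Zhang proved that the algebraic Birkhoff factorisation preserves locality and partial multiplicativity. We give a short, self-contained proof of both their main theorems. The key observation is that the double polar of a set of mutually independent maps is an ordinary associative convolution algebra. This gives all the independence statements at once. Multiplicativity then follows from uniqueness, applied to the ordinary tensor product of two polars. The proof has one induction on the degree and no inductive Rota–Baxter computation.

## 1. Introduction

### Known results

Connes and Kreimer [CK] expressed renormalisation as a factorisation $\phi=\phi_1^{-1}\star\phi_2$ of a character of a connected Hopf algebra. Guo, Paycha and Zhang [GPZ] gave a version for connected coalgebras. Clavier, Guo, Paycha and Zhang extended both to *locality algebras*, in which only "independent" elements can be multiplied [CGPZ, Theorems 4.10 and 5.8].

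In that setting, each step of the recursion for $\phi_1$ makes sense only once certain earlier values are known to be independent. The proof in [CGPZ] has the following parts.

- Two inductions construct convolution inverses and prove their locality (Proposition 4.9(ii)).
- Six more construct the factors and establish their independence properties, ranges and formulas (Theorem 4.10).
- An induction with a nine-term expansion of $\Delta(cd)$ shows that inverses are multiplicative (Proposition 5.7(ii)).
- Multiplicativity of the factors is obtained by reference to the classical Rota–Baxter computation [G, Theorem 2.4.3].

The later account [Cl] treats multiplicativity in the same way. I know of no essentially different proof.

### What is new

The contribution of this note is the proof. It has three ingredients.

1. **Extend the partial product arbitrarily.** The recursion does not need associativity, so it can be solved before any independence has been checked (Lemma 1).
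2. **Take a double polar.** This produces an associative algebra of mutually independent maps that contains every map in the theorem (Lemma 2). It replaces all the inductions about independence.
3. **Apply uniqueness on $V\otimes V^\top$, where $V$ is a polar.** The product is defined everywhere on $V\times V^\top$, so no locality structure on a tensor product is needed. This replaces both multiplicativity computations.

No result of [CGPZ] is used, and neither is the classical factorisation theorem.

Several ideas are borrowed. Lemma 1 is Bogoliubov's recursion, solved by Atkinson's series [At]. See Kock [Ko] for this, and for the view of convolution inversion as a special case. Lemma 2 is modelled on the fact that the bicommutant of a commuting set of operators is commutative. Proving multiplicativity by uniqueness on a tensor square is a standard device for ordinary Hopf algebras; see, for example, [ABS, Proposition 1.4].

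## 2. Definitions and statement

All spaces are over a field $K$.

A **locality vector space** is a vector space with a symmetric relation $\top$, called independence, such that the **polar**
$$U^\top=\{v : v\top u\text{ for all }u\in U\}$$
of every subset $U$ is a subspace. For a subspace $V$, let $V\otimes_\top V\subseteq V\otimes V$ be the span of the tensors $v\otimes w$ with $v,w\in V$ and $v\top w$.

Two linear maps $f,g$ between locality vector spaces are **independent**, written $f\top g$, if $c\top d$ implies $f(c)\top g(d)$. This relation is symmetric. A **locality map** is a linear map $f$ with $f\top f$.

A **locality algebra** is a locality vector space with a product $ab$, defined when $a\top b$ and linear in each variable. It has a unit $1$ independent of every element, and it satisfies
$$a,b,c\text{ pairwise independent}\ \Longrightarrow\ ab\top c\ \text{ and }\ (ab)c=a(bc).\tag{A}$$
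It is **commutative** if $ab=ba$ whenever $a\top b$. A subspace $B$ is a **subalgebra** if it contains every defined product $ab$ with $a,b\in B$; it need not contain $1$. It is an **ideal** if it contains every defined product $ab$ with $b\in B$. A **homomorphism** is a locality map preserving the unit and all defined products.

A graded coalgebra $C=\bigoplus_{n\ge0}C_n$ is **connected** if $C_0=KJ$ with $\varepsilon(J)=1$, and $\ker\varepsilon=\bigoplus_{n\geq1}C_n$. A **connected locality coalgebra** is such a coalgebra that is also a locality vector space and satisfies
$$\Delta(U^\top)\subseteq U^\top\otimes_\top U^\top\qquad\text{for all }U\subseteq C.\tag{C}$$
In particular $\Delta(C)\subseteq C\otimes_\top C$. We write $\Delta c=\sum c'\otimes c''$.

Such a coalgebra is a **connected locality bialgebra** if it is also a locality algebra, for the same relation and with unit $J$, and if for $c\top d$
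$$\varepsilon(cd)=\varepsilon(c)\varepsilon(d),\qquad \Delta(cd)=\sum c'd'\otimes c''d''.\tag{B}$$
Here the expansions are taken with $c',c'',d',d''$ pairwise independent. The definitions in [CGPZ] also require the grading to be compatible with polars and with the product. We do not need these conditions.

Let $A$ be a locality algebra. As in [CGPZ, Proposition 4.9], the **convolution** of independent maps $f,g:C\to A$ is the composite
$$f\star g:\quad C\xrightarrow{\ \Delta\ }C\otimes_\top C\xrightarrow{\ f\otimes g\ }A\otimes_\top A\xrightarrow{\ m\ }A,\qquad m(a\otimes b)=ab.$$
Both there and here, this definition presupposes that the product of $A$ defines the linear map $m$ (see the Appendix). The unit for convolution is $e:c\mapsto\varepsilon(c)1$, and $f^{-1}$ denotes the convolution inverse.

**Theorem.** *Let $C$ be a connected locality coalgebra and $A$ a locality algebra. Let $A=A_1\oplus A_2$ be a vector space splitting whose projections $\pi_1,\pi_2$ satisfy*
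$$a\top b\ \Longrightarrow\ \pi_1(a)\top b.\tag{P}$$
*Let $\phi:C\to A$ be a locality map with $\phi(J)=1$.*

**(a)** *Every such map has a unique convolution inverse. There is a unique pair of independent locality maps $\phi_1,\phi_2:C\to A$ with*
$$\phi=\phi_1^{-1}\star\phi_2,\qquad \phi_i(J)=1,\qquad \phi_i(\ker\varepsilon)\subseteq A_i\quad(i=1,2).$$

**(b)** *The maps $\phi,\phi_1,\phi_2,\phi_1^{-1}$ are pairwise independent locality maps. If $\psi$ is a locality map with $\psi(J)=1$ and $\psi\top\phi$, then each of them is independent of each of $\psi,\psi_1,\psi_2,\psi_1^{-1}$.*

**(c)** *If $A_1$ is a subalgebra, then $\phi_1^{-1}(\ker\varepsilon)\subseteq A_1$. If in addition $A_2$ is an ideal, then on $\ker\varepsilon$*
$$\phi_1^{-1}=\pi_1\phi,\qquad \phi_2=\pi_2\phi-\big(\pi_1(\phi-e)\big)\star(\phi_2-e).$$
*The first identity holds on all of $C$ when $1\in A_1$.*

**(d)** *Suppose that $C$ is a connected locality bialgebra, that $A$ is commutative, and that $A_1,A_2$ are subalgebras. If $\phi$ is a homomorphism, then so are $\phi_1$, $\phi_2$ and $\phi_1^{-1}$.*

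Section 5 checks that this contains both main theorems of [CGPZ].

## 3. Two lemmas

Extend $m$ in any way to a linear map $A\otimes A\to A$. Then $A$ has an everywhere defined bilinear product with unit $1$, which need not be associative or commutative. Convolution is now defined for all linear maps from any coalgebra to $A$. It is bilinear, has unit $e$, and is unchanged on independent pairs of maps $C\to A$.

Call a series of maps *pointwise finite* if only finitely many terms are nonzero at each point. Convolution distributes over such series, because each $\Delta c$ is a finite sum.

The first lemma does not involve locality and holds for any splitting $A=A_1\oplus A_2$.

**Lemma 1.** *Let $D$ be a subcoalgebra, not necessarily graded, of a connected graded coalgebra $G$, with $J\in D$. Let $f:D\to A$ be linear with $f(J)=1$. There is exactly one pair of linear maps $x_1,x_2:D\to A$ such that*
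$$x_1\star f=x_2,\qquad x_i(J)=1,\qquad (x_i-e)(D)\subseteq A_i\quad(i=1,2).\tag{1}$$
*Its first member is the pointwise finite sum*
$$x_1=\sum_{n\ge0}T^ne,\qquad\text{where}\quad Tx=\pi_1\circ\big(x\star(e-f)\big).\tag{2}$$

We call $(x_1,x_2)$ the **Birkhoff pair** of $f$. Given $x_i(J)=1$, the last condition in (1) is equivalent to $x_i(\ker\varepsilon)\subseteq A_i$.

*Proof.* The equation $x_1\star f=x_2$ determines $x_2$ from $x_1$, and can be written
$$x_1\star(e-f)=(x_1-e)-(x_2-e).$$
The two range conditions in (1) therefore say exactly that $x_1-e=Tx_1$. Since $\Delta J=J\otimes J$, this also forces $x_1(J)=x_2(J)=1$. So it suffices to show that $\mathrm{id}-T$ has inverse $\sum_n T^n$.

Put $G_{<n}=\bigoplus_{k<n}G_k$ and $D_{<n}=D\cap G_{<n}$. For $c\in D_{<n+1}$, the grading and the counit axiom give
$$\Delta c-c\otimes J\in(G_{<n}\otimes G)\cap(D\otimes D)=D_{<n}\otimes D.$$
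Now $(e-f)(J)=0$. Hence if $x$ vanishes on $D_{<n}$, then $Tx$ vanishes on $D_{<n+1}$. Starting from $D_{<0}=0$, induction shows that $T^nx$ vanishes on $D_{<n}$ for every $x$. So $\sum_nT^nx$ is pointwise finite, and telescoping shows that $\sum_nT^n$ inverts $\mathrm{id}-T$ on both sides. ∎

In the second lemma, polars of sets of maps are taken in the space of all linear maps $C\to A$.

**Lemma 2.** *Let $S$ be a set of pairwise independent locality maps $C\to A$, and put $R=S^{\top\top}$.*

1. *We have $S\subseteq R$, and $f\top g$ for all $f,g\in R$, including $f=g$.*
2. *Under $\star$, the set $R$ is an associative algebra with unit $e$.*
3. *Let $f\in R$ with $f(J)=1$. For any splitting satisfying* (P), *both members of the Birkhoff pair of $f$ lie in $R$. Moreover, $f$ has a unique convolution inverse, namely $f^{-1}=\sum_{n\geq0}(e-f)^{\star n}\in R$.*

*Proof.* 1. Symmetry gives $S\subseteq R$. The hypothesis says that $S\subseteq S^\top$. Taking polars reverses inclusions, so taking them twice gives $R\subseteq R^\top$.

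2\. By definition, a linear map $f$ lies in $R$ if and only if
$$f(c)\in\{h(d)\}^\top\qquad\text{for all }h\in S^\top\text{ and all }c\top d.\tag{3}$$
Each $\{h(d)\}^\top$ is a subspace containing $1$. So $R$ is a subspace containing $e$, and it is closed under pointwise finite sums.

Let $f,g\in R$, and let $h,c,d$ be as in (3). By (C) with $U=\{d\}$, we can write $\Delta c=\sum c'\otimes c''$ with $c',c'',d$ pairwise independent. The maps $f,g,h$ are pairwise independent, so the elements $f(c'),g(c''),h(d)$ are too. By (A), $f(c')g(c'')\top h(d)$. Summing gives $f\star g\in R$.

Applying (C) twice, we can write $(\Delta\otimes\mathrm{id})\Delta c=(\mathrm{id}\otimes\Delta)\Delta c$ as a sum of pure tensors with three pairwise independent entries. Three maps in $R$ send these entries to pairwise independent elements of $A$, whose product is associative by (A). So $\star$ is associative on $R$.

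3\. By (P) and (3), $R$ is stable under $x\mapsto\pi_1\circ x$. Hence the series (2) lies in $R$, and so does $x_2=x_1\star f$.

Now take the splitting $A=A\oplus0$, which satisfies (P). Then (1) says just that $x_2=e$ and $x_1\star f=e$. So $f$ has exactly one left inverse. By (2) it is the geometric series $\sum_n(e-f)^{\star n}$, which is also a right inverse because $R$ is associative. ∎

## 4. Proof of the theorem

### Parts (a) and (b)

Put $R=\{\phi\}^{\top\top}$. By Lemma 2, $\phi$ has a unique inverse. Let $(\phi_1,\phi_2)$ be the Birkhoff pair of $\phi$. By Lemma 2 again, the maps $\phi,\phi_1,\phi_2,\phi_1^{-1}$ all lie in $R$, so they are pairwise independent locality maps. Since $R$ is associative, $\phi_1\star\phi=\phi_2$ gives $\phi=\phi_1^{-1}\star\phi_2$.

Suppose $(\chi_1,\chi_2)$ is another pair as in (a). In the associative algebra $\{\chi_1,\chi_2\}^{\top\top}$, the equation $\phi=\chi_1^{-1}\star\chi_2$ gives $\chi_1\star\phi=\chi_2$. So $(\chi_1,\chi_2)$ is the Birkhoff pair of $\phi$.

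If $\psi$ is as in (b), then all eight maps lie in $\{\phi,\psi\}^{\top\top}$ and are therefore pairwise independent.

### Part (c)

From now on put $n_i=\phi_i-e$. This map lies in $R$ and takes values in $A_i$.

Suppose $A_1$ is a subalgebra. Since $\Delta(C)\subseteq C\otimes_\top C$, the convolution of two $A_1$-valued maps in $R$ is $A_1$-valued. Hence $\phi_1^{-1}-e=\sum_{k\geq1}(-n_1)^{\star k}$ is $A_1$-valued, which is the first claim.

If $A_2$ is an ideal, then for the same reason $\phi_1^{-1}\star n_2$ is $A_2$-valued. Thus on $\ker\varepsilon$ the identity
$$\phi=\phi_1^{-1}+\phi_1^{-1}\star n_2$$
is the decomposition of $\phi$ along $A_1\oplus A_2$. In particular $\phi_1^{-1}=\pi_1\phi$ on $\ker\varepsilon$, and also at $J$ if $1\in A_1$. In either case $\phi_1^{-1}=e+\pi_1(\phi-e)$ on all of $C$. So on $\ker\varepsilon$,
$$\pi_2\phi=\phi_1^{-1}\star n_2=\phi_2+\big(\pi_1(\phi-e)\big)\star n_2 .$$

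### Part (d)

Fix $c_0\top d_0$ in $C$, and put
$$V=\{d_0\}^\top,\qquad W=V^\top,\qquad D=V\otimes W.$$
Then $c_0\in V$, $d_0\in W$, and every element of $V$ is independent of every element of $W$. Both $V$ and $W$ contain the unit $J$, and both are subcoalgebras by (C). So $D$ is a subcoalgebra of the connected graded coalgebra $C\otimes C$, and it contains $J\otimes J$.

The product of $C$ is defined and bilinear on all of $V\times W$. We can therefore define linear maps $D\to A$ by
$$F(c\otimes d)=\phi(cd)=\phi(c)\phi(d),\qquad x_i(c\otimes d)=\phi_i(cd),\qquad y_i(c\otimes d)=\phi_i(c)\phi_i(d).$$
They all send $J\otimes J$ to $1$. We show that both $(x_1,x_2)$ and $(y_1,y_2)$ satisfy (1) with $f=F$.

Let $c\in V$ and $d\in W$. The range conditions hold because
$$\begin{aligned}
(x_i-e)(c\otimes d)&=n_i(cd),\\
(y_i-e)(c\otimes d)&=\varepsilon(c)n_i(d)+\varepsilon(d)n_i(c)+n_i(c)n_i(d),
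\end{aligned}$$
where $n_i(c)\top n_i(d)$ and $A_i$ is a subalgebra.

For the convolution equation, use (C) to expand $\Delta c$ in $V\otimes_\top V$ and $\Delta d$ in $W\otimes_\top W$. Then $c',c'',d',d''$ are pairwise independent, and so are their images under any maps in $R$. For pairwise independent $p,q,r,s\in A$, axiom (A) and commutativity give
$$(pq)(rs)=p((qr)s)=p((rq)s)=(pr)(qs).$$
Hence $\phi_2=\phi_1\star\phi$ and (B) give
$$\begin{aligned}
x_2(c\otimes d)&=\sum\phi_1(c'd')\,\phi(c''d'')=(x_1\star F)(c\otimes d),\\
y_2(c\otimes d)&=\sum\big(\phi_1(c')\phi(c'')\big)\big(\phi_1(d')\phi(d'')\big)\\
&=\sum\big(\phi_1(c')\phi_1(d')\big)\big(\phi(c'')\phi(d'')\big)=(y_1\star F)(c\otimes d).
\end{aligned}$$

By the uniqueness in Lemma 1, $x_i=y_i$. In particular $\phi_i(c_0d_0)=\phi_i(c_0)\phi_i(d_0)$, so $\phi_1$ and $\phi_2$ are homomorphisms.

Finally, apply what we have just proved to the homomorphism $\phi_1$ and the splitting $A=A\oplus0$. The Birkhoff pair is then $(\phi_1^{-1},e)$, so $\phi_1^{-1}$ is a homomorphism. ∎

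## 5. The two theorems of [CGPZ]

**The coalgebra version (Theorem 4.10).** There $A$ is commutative, $1\in A_1$, and $\pi_1,\pi_2$ are independent locality maps. If $a\top b$, then $\pi_1(a)$ is independent of both $\pi_1(b)$ and $\pi_2(b)$, hence of their sum $b$. So (P) holds, and parts (a)–(c) contain all the conclusions.

To recognise the recursion for $\phi_2$, note that $\phi-e$ and $\phi_2-e$ vanish at $J$. For $c\in\ker\varepsilon$, write the reduced coproduct as
$$\Delta c-c\otimes J-J\otimes c=\sum_j u_j\otimes v_j\in\ker\varepsilon\otimes\ker\varepsilon.$$
The second formula in (c) then takes the form stated in [CGPZ]:
$$\phi_2(c)=\pi_2\phi(c)-\sum_j\pi_1\phi(u_j)\,\phi_2(v_j).$$

**The Hopf algebra version (Theorem 5.8).** There $C$ is a connected locality Hopf algebra, $A$ is commutative, and $\phi$ is a homomorphism. The splitting is $A_1=\operatorname{im}P$, $A_2=\ker P$, where $P$ is an idempotent locality Rota–Baxter operator of weight $-1$. This means that $P\top\mathrm{id}$, which is (P), and that
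$$P(a)P(b)=P\big(P(a)b+aP(b)-ab\big)\qquad\text{for }a\top b.$$
For $a,b\in A_1$ this identity reads $ab=P(ab)$. For $a,b\in A_2$ it reads $P(ab)=0$. So both summands are subalgebras, and parts (a)–(d) give all the conclusions.

One detail of that statement needs a comment. Evaluated at $J$, the identity $\phi_1^{-1}=\pi_1\phi$ says precisely that $1\in A_1$. This hypothesis is explicit in Theorem 4.10 and tacit in Theorem 5.8, whose proof invokes Theorem 4.10. Our theorem shows that it is needed only for this one value.

## Appendix. The convention on convolution

The existence of the linear map $m:A\otimes_\top A\to A$ is built into the definition of convolution in [CGPZ]. It is called the *tensor-factorization property* in [GXZ, Definition 5.7]. The following example, which is not used in the proof, shows that convolution can be ill defined without it. Thus the convention is needed to state the theorem.

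Let $E=\mathbb Q^2$ with basis $u,w$. Put $q(tu)=t^2$, and $q(v)=0$ for $v\notin\mathbb Qu$.

Let $A=\mathbb Q1\oplus E\oplus\mathbb Qz$. Call two elements independent when their $E$-components are linearly dependent. Set $(sv)(tv)=st\,q(v)z$ for $v\in E$, and let $z$ annihilate $E\oplus\mathbb Qz$. This is a commutative locality algebra, because pairwise independent elements lie in an ordinary commutative algebra $\mathbb Q1\oplus L\oplus\mathbb Qz$ for some line $L\subset E$.

Let $C=\mathbb Q\oplus E\oplus S^2E$, with $E$ primitive and $\Delta(v^2)=v^2\otimes1+2v\otimes v+1\otimes v^2$. Call two elements independent when one is a scalar or both lie in some $\mathbb Q\oplus L$. The polars are $\mathbb Q$, the spaces $\mathbb Q\oplus L$, and $C$. Since squares span $S^2E$, condition (C) holds.

Let $\phi:C\to A$ be the locality map that is the identity on $\mathbb Q\oplus E$ and zero on $S^2E$. Computing term by term gives $(\phi\star\phi)(v^2)=2q(v)z$. So $\phi\star\phi$ would take both values $0$ and $4z$ at
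$$(u+w)^2+(u-w)^2=2u^2+2w^2.$$
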